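\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\val}{\mathrm{val}}

\title{Online Matching and Allocation for I.I.D.\ Requests\\ from an Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online stochastic allocation, $n$ requests are drawn independently from a common distribution, and each must immediately be given one of $m$ options, subject to a packing constraint, or be turned away. For the simplest case, the single-choice prophet inequality, it is known that $o(n)$ samples from the distribution are no better than none, and that $O(n)$ samples are as good as knowing it. We show that $O(n)$ samples are as good as knowing the distribution in \emph{every} allocation problem of bounded degree. If each option competes with at most $L$ options, a polynomial-time black-box reduction turns any algorithm with guarantee $\alpha$ for known distributions into one with guarantee $\alpha-\eps$ that uses only $O(Ln\eps^{-3}\log(1/\eps))$ samples. The bound is independent of the number of options, the number of request types, the capacities, and the range of the values. Edge-weighted online bipartite matching, whose optimal guarantee is not known, is the case $L=1$. For vertex-weighted matching we show in addition that $O(n\eps^{-2}\log(1/\eps))$ samples suffice to obtain a $1-\eps$ fraction of the value of the optimal online algorithm on every distribution, and that $\Omega(n/\eps^2)$ samples are necessary.
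\end{abstract}

\section{Introduction}

Online stochastic allocation asks how a limited supply should be divided among requests that arrive over time, when all that is known about the future is statistical. Two of its best-studied instances are the \emph{i.i.d.\ prophet problem} and \emph{online stochastic matching}. In both, an algorithm is compared to the best allocation in hindsight, and in both it is customary to assume that the distribution of the requests is known.

In the \emph{i.i.d.\ prophet problem} a single item is to be given to one of $n$ requests. With a known distribution the optimal guarantee is about $0.745$~\cite{HK82,Ker86,CFHOV17}. Correa, D\"utting, Fischer, and Schewior~\cite{CDFS} asked what remains of it if the distribution can only be sampled. They proved that $o(n)$ samples allow no more than $1/e$, that $n-1$ samples allow $1-1/e$, and that $O_\eps(n^2)$ samples allow $0.745-\eps$. The last bound was reduced to $O(n/\eps^6)$ by Rubinstein, Wang, and Weinberg~\cite{RWW20} and to $O(n/\eps)$ by Correa, Cristi, Epstein, and Soto~\cite{CCES}. Cristi and Ziliotto~\cite{CZ24} proved an analogue for non-identical distributions in random or chosen order. For a single item, a constant number of past runs is thus an adequate substitute for the distribution.

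In \emph{online stochastic matching}~\cite{FMMM09} there are many items, and a request has a value for each of them. The optimal guarantee for unweighted graphs was recently shown to be $1-e^{1-e}$~\cite{DFM26}. With edge weights the optimal guarantee is open. It exceeds $1-1/e$~\cite{Yan24}, for large $n$ it is at least $0.650$~\cite{FQWZ23}, and it is below $0.703$~\cite{HSY22}. The algorithms behind these bounds take as input a list of all request types and their probabilities. This is a much stronger assumption than for a single item, because there may be exponentially many types and no type need ever be seen twice.

It is therefore natural to ask whether the equivalence between linearly many samples and full knowledge is special to stopping problems. Correa et al.~\cite{CDFS} already pointed to constrained online selection and network revenue management as problems whose sample complexity had not been studied.

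\paragraph{Our Contribution}
We show that the equivalence holds for every allocation problem in which each option competes with a bounded number $L$ of options. \emph{Whatever} guarantee can be achieved for such a problem with a known distribution can be achieved, up to $\eps$, with $O(Ln\eps^{-3}\log(1/\eps))$ samples, see Theorem~\ref{thm:main} in Section~\ref{sec:linear}. The result holds separately for each constraint and each $n$, makes no assumption on the distribution other than a finite mean, and preserves polynomial running time. It covers edge-weighted matching with arbitrary capacities, where $L=1$. It also covers generalized assignment with a bounded number of sizes, and network revenue management with a bounded number of resources per product and of products per resource.

For edge-weighted matching this means that $O_\eps(n)$ samples attain the optimal guarantee up to $\eps$, although neither that guarantee nor an algorithm achieving it is known. Each algorithm for known distributions, including that of~\cite{FQWZ23}, becomes an algorithm for $O_\eps(n)$ samples. We are not aware of an earlier guarantee above $1-1/e$ for this problem with $O(n)$ samples. The linear dependence on $n$ is necessary, by the impossibility result of~\cite{CDFS}.

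The proof runs the given algorithm on the empirical distribution of some of the samples, and lets the real requests imitate this run. Each real request is placed in a pool of other samples, and the pool is matched to the decisions the algorithm would take for its possible next inputs. This is the replica--surrogate matching of Bayesian mechanism design~\cite{HKM11,BH11,COVZ19}, which we apply anew in every step. An argument modeled on the fresh-looking samples of~\cite{CDFS} shows that a single pool suffices and that the algorithm sees exactly the input distribution it expects. We never have to couple a request with a similar sample. We only have to reproduce how often each option is used, and by duality this is a question about price vectors.

The main difficulty comes from values that are large and rare. They can account for most of the optimum without occurring in any sample, and a request may have such a value for one option and ordinary values for many others. We separate the two by subtracting from all values of a request its surplus at suitable prices, in the manner of the local-ratio technique~\cite{BE85}. What remains can be learned with an error that is small relative to the optimum, at all scales of values simultaneously. The surplus is collected outside the imitated run. For this the run has to leave every option available with average probability about $\alpha$, which we obtain by a constructive version of the minimax argument of Cristi and Ziliotto~\cite{CZ24}.

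We then compare to the optimal \emph{online} rule that knows the distribution. If competing options have comparable values, linearly many samples approximate this rule on every distribution, see Theorem~\ref{thm:spread} in Section~\ref{sec:online}. For vertex-weighted matching we determine the number of samples needed for a $(1-\eps)$-approximation up to a factor of $\log(1/\eps)$, see Theorems~\ref{thm:plugin} and~\ref{thm:lower}. The corresponding computational problem is APX-hard even for a known distribution~\cite{TY26}.

Several questions remain open. We do not determine the best guarantee for a fixed number $\gamma n$ of samples, we do not claim that the dependence on $\eps$ or $L$ in Theorem~\ref{thm:main} is optimal, and we do not treat non-identical distributions.

\paragraph{Further Related Work}
Without samples, edge-weighted matching admits the guarantee $1/e$ even in random order~\cite{KRTV13}, and we borrow the backward analysis of that paper to bound one kind of collision. For unweighted matching with an unknown distribution see~\cite{KMT11,MY11}. Prophet inequalities from samples for combinatorial constraints were introduced by Azar, Kleinberg, and Weinberg~\cite{AKW14}. Work in this direction, such as~\cite{Car22,KNR22,Abd26}, designs specific algorithms, mostly for adversarial arrival order.

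Generic learning bounds transfer arbitrary algorithms, but grow with the number of types~\cite{GHTZ21,AM22}. Near-optimal allocation from a single sample is possible when all capacities are large~\cite{GSW25,FSW26}. Our results apply in particular to unit capacities, where the optimal guarantee is bounded away from one. For minimum-cost metric matching, reductions from unknown to known distributions that lose a constant factor were given in~\cite{Har26,FMV26}.

\section{Preliminaries}

Write $[m]=\{1,\dots,m\}$, let $e_j$ be the $j$th unit vector and $\one$ the all-ones vector. We also write $\one\{\cdot\}$ for indicators. An \emph{allocation problem} consists of a number $n$ of requests, a set $[m]$ of \emph{options}, and a downward-closed set $\F\subseteq\N_0^m$ of feasible \emph{loads} that contains $e_1,\dots,e_m$. Option $j$ is \emph{open} at $a\in\F$ if $a+e_j\in\F$.

A \emph{request} is a vector $x\in\R_+^m$ of values. Requests $X_1,\dots,X_n$ are drawn independently from a distribution $D$ with finite mean. Starting from load $0$, a \emph{rule} sees $X_t$ and either turns it away or gives it an open option $j$. In the latter case it earns $X_{t,j}$ and the load increases by $e_j$. We denote the total reward of a rule by $\ALG$, the expected value of the best allocation in hindsight by $\OPT(D)$, and the expected reward of the best rule that knows $D$ by $\ON(D)$. A rule has \emph{guarantee} $\alpha$ on $D$ if $\E[\ALG]\ge\alpha\,\OPT(D)$. A rule \emph{with $k$ samples} does not know $D$, but receives $k$ further independent draws from $D$ in advance.

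\begin{definition}\label{def:degree}
The problem has \emph{degree at most $L$} if there are sets $\Gamma(j)\subseteq[m]$ with $j\in\Gamma(j)$, $|\Gamma(j)|\le L$, and $i\in\Gamma(j)\Leftrightarrow j\in\Gamma(i)$ for which the following holds. If $a,a'\in\F$, if $a'_i\le a_i$ for all $i\in\Gamma(j)$, and if $j$ is open at $a$, then $j$ is open at $a'$.
\end{definition}

For linear packing constraints, $\Gamma(j)$ consists of $j$ and the options that appear in a constraint together with $j$. \emph{Matching} with capacities $b\in\N^m$ is the case $\F=\{a:a\le b\}$, with $\Gamma(j)=\{j\}$ and $L=1$. The prophet problem is the case $m=b_1=1$. The degree does not restrict the number of options for which a request has positive value.

For a list $S$ of requests and $k\in\N_0^m$, let $M(S,k)$ be the maximum value of an assignment that gives each entry of $S$ at most one option and uses option $j$ at most $k_j$ times. This quantity does not involve $\F$. For prices $p\in\R_+^m$ let
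\[
u(x,p)=\max\Bigl\{0,\max_j(x_j-p_j)\Bigr\},\qquad U_S(p)=\sum_{x\in S}u(x,p).
\]
We use the following classical facts. Part (a) is linear programming duality, part (b) is due to Demange~\cite{Dem82} and Leonard~\cite{Leo83}, and part (c) is due to Shapley~\cite{Sha62}.

\begin{lemma}\label{lem:classic}
\begin{enumerate}
\item[(a)] $M(S,k)=\min_{p\ge0}\,\bigl(k\cdot p+U_S(p)\bigr)$.
\item[(b)] If $k\ge\one$, the prices $p_j=M(S,k)-M(S,k-e_j)$ attain this minimum. The minimum is also attained by prices $p$ with $u(x,p)=M(S,k)-M(S-x,k)$ for every entry $x$ of $S$.
\item[(c)] $M(S+x,k)-M(S,k)$ does not increase when entries are added to $S$.
\end{enumerate}
\end{lemma}

Two elementary lemmas are proved in Appendix~\ref{app}. For a list $P$ we write $\hat P$ for the uniform distribution over its entries.

\begin{lemma}\label{lem:subsample}
Consider a problem of degree at most $L$. Let $h,r\in\N$ with $Lr\le h/2$, and let $S$ be a list of $hn$ independent draws from $D$. Then $\E[M(S,r\one)]\le 2h\,\OPT(D)$.
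\end{lemma}

\begin{lemma}\label{lem:empirical}
Let $P$ be a list of $Kn$ independent draws from $D$. Then $\E[\OPT(\hat P)]\ge(1-1/K)\,\OPT(D)$ and $\E[\ON(\hat P)]\ge(1-1/K)\,\ON(D)$.
\end{lemma}

\section{Linear Number of Samples}\label{sec:linear}

This section proves our main result.

\begin{theorem}\label{thm:main}
Consider an allocation problem of degree at most $L$, and let $\eps\in(0,1/2)$. Let $\mathcal A$ be an algorithm that, given any distribution with finite support, has guarantee $\alpha$ on it. Then there is a rule with $O(Ln\eps^{-3}\log(1/\eps))$ samples that has guarantee $\alpha-\eps$ on every distribution.

The rule can be implemented with $\mathrm{poly}(n,m,1/\eps)$ arithmetic operations and calls to $\mathcal A$, to a membership test for $\F$, and to a maximum-weight matching algorithm.
\end{theorem}

\subsection{Warm-Up: Imitating a Known Distribution}

Let $P$ be a list of $N$ samples, and run $\mathcal A$ on $\hat P$. At any point of this run we can ask which option $\mathcal A$ would choose if the next request were $P_s$, for each $s\in[N]$. Think of the answers as $N$ \emph{slots}. Now put the real request at a random position in a pool of $N$ requests, and match the pool to the slots so as to maximize value. The real request lands in a uniformly random slot $s$. We give it the option of that slot and tell $\mathcal A$ that $P_s$ has arrived.

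This imitation is feasible, but it need not be profitable. Suppose that there is a single item, and that requests have value $1$ except for a huge value that is too rare to be sampled. An optimal algorithm for $\hat P$ may give the item away at once. We therefore apply the imitation only to a bounded part of each request, choose a run of $\mathcal A$ that keeps the options open for long enough, and collect the unbounded part separately.

\subsection{An $(\alpha-\eps)$-Approximation with $O(n)$ Samples}\label{sec:rule}

Let $\eta\le1/2$ be the reciprocal of an integer, and set
\[
r=\bigl\lceil 8\eta^{-2}\ln(3/\eta)\bigr\rceil,\qquad K=Lr/\eta,\qquad N=Kn .
\]
The rule splits $3N$ samples into lists $S$, $P$, and $B^0$ of length $N$.

\paragraph{Prices}
Choose $c$ uniformly from $\{r+1,\dots,2r\}$, so that $Lc/K\le2\eta$. Let
\[
\theta_j=M(S,c\one)-M(S,c\one-e_j).
\]
The \emph{surplus} of a request $x$ is $u(x)=u(x,\theta)$, and its \emph{residual} $x'$ is given by $x'_j=\max\{0,x_j-u(x)\}$. Then
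\begin{equation}\label{eq:residual}
0\le x'_j\le\theta_j\quad\text{and}\quad x_j\le x'_j+u(x),\quad\text{with equality in the last inequality if }x'_j>0 .
\end{equation}
We write $P'$ for the list of residuals of $P$, and $D'$ for the distribution of $X'$ given $(c,S)$ when $X\sim D$.

\paragraph{The plan}
A \emph{plan} $\pi$ maps each sequence $(\sigma_1,\dots,\sigma_t)\in[N]^t$ with $t\le n$ to an option or to no option, in such a way that its load stays in $\F$ along every sequence. Suppose that $\sigma_1,\dots,\sigma_n$ are independent and uniform. Let $\val(\pi)$ be the expected reward of $\pi$ if request $t$ is $P_{\sigma_t}$, and $\val'(\pi)$ its expected reward if request $t$ is $P'_{\sigma_t}$. Let $o_j(\pi)$ be the average over $t\in[n]$ of the probability that $j$ is open at the load of $\pi$ before step $t$. The rule chooses a plan as a function of $c$, $S$, $P$, and independent coins. We specify this choice later.

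\paragraph{Serving request $X_t$}
The rule maintains a pool $B^t$ and a sequence $\sigma_1,\sigma_2,\dots$ of slots.
\begin{enumerate}
\item Choose $I_t\in[N]$ uniformly. Obtain $B^t$ from $B^{t-1}$ by replacing entry $I_t$ with $X_t$.
\item Let $k^t_j$ be the number of slots $s\in[N]$ with $\pi(\sigma_1,\dots,\sigma_{t-1},s)=j$. Compute an assignment of value $M((B^t)',k^t)$ that uses only positive residual values. Call the assigned entries \emph{regular}, and pair each of them with a different slot for its option. Let $q_t$ be the number of irregular entries, which is also the number of unpaired slots.
\item Compute a maximum-weight assignment of $B^t$ with weights $x_j-\theta_j$ and capacities $c\one$ that uses only positive weights. Call it the \emph{target assignment}. Let $\tau_t$ be the option it gives to entry $I_t$, if any, and $w_t$ the corresponding weight, or $0$ if there is none.
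\item If entry $I_t$ is regular, let $\sigma_t$ be its slot and $j_t$ its option, and propose $j_t$. Otherwise choose $\sigma_t$ uniformly among the unpaired slots, and propose $\tau_t$ if it exists. Give the proposed option to $X_t$ if it is open.
\end{enumerate}
In Steps 2 and 3 ties are broken by a fixed rule that depends only on the weights, the capacities, and the options of the slots. In particular it does not look at $I_t$. We call step $t$ regular if entry $I_t$ is.

For a list $B$ of $N$ fresh draws from $D$, let $g_j$ be $1/K$ times the expected weight that the target assignment of $B$ places on option $j$, given $(c,S)$. The following proposition describes the performance of the rule for an arbitrary choice of the plan.

\begin{proposition}\label{prop:sim}
\[
\E[\ALG]\ \ge\ (1-\eta)\,\E[\val'(\pi)]+\E\Bigl[\sum_j g_j\,(o_j(\pi)-\eta)\Bigr]-3\eta\,\OPT(D).
\]
\end{proposition}

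We need two more ingredients. The first says that the prices are not too high and that the target assignment captures almost all of the surplus. The second provides the plan.

\begin{lemma}\label{lem:prices}
$\E\bigl[\sum_j\theta_j\bigr]\le 2K\,\OPT(D)/r$ and $\E\bigl[\sum_j g_j\bigr]\ge n\,\E[u(X)]-\eta\,\OPT(D)$.
\end{lemma}

\begin{lemma}\label{lem:plan}
For every list $P'$ one can compute, with polynomially many runs of $\mathcal A$, a random plan $\pi$ such that $\E[\val'(\pi)]\ge(\alpha-\eta)\,\OPT(\hat P')$ and $\E[o_j(\pi)]\ge\alpha-2\eta$ for all $j$. The plan is evaluated by running $\mathcal A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=1/\lceil7/\eps\rceil$ and use the plan of Lemma~\ref{lem:plan}. We may assume that $\alpha\ge3\eta$, as the claim is trivial otherwise. Given $(c,S)$, the entries of $P'$ are independent draws from $D'$. By Lemmas~\ref{lem:empirical} and~\ref{lem:plan}, and since $1/K\le\eta$,
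\[
(1-\eta)\,\E[\val'(\pi)]\ge(1-\eta)^2(\alpha-\eta)\,\E[\OPT(D')]\ge(\alpha-3\eta)\,\E[\OPT(D')].
\]
Since $g_j$ is determined by $(c,S)$, Lemmas~\ref{lem:prices} and~\ref{lem:plan} give
\[
\E\Bigl[\sum_j g_j(o_j(\pi)-\eta)\Bigr]\ge(\alpha-3\eta)\,n\,\E[u(X)]-\eta\,\OPT(D).
\]
By~\eqref{eq:residual}, $\OPT(D)\le\E[\OPT(D')]+n\,\E[u(X)]$. Proposition~\ref{prop:sim} thus yields $\E[\ALG]\ge(\alpha-7\eta)\,\OPT(D)$.

The number of samples is $3N=O(Ln\eta^{-3}\log(1/\eta))$, and we may take $L\le m$. The prices require $m+1$ matching computations, and each step requires $N$ evaluations of the plan and two matching computations.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sim}}

We first show that the pool looks fresh in every step and that the plan receives the input it was made for. We write $\sigma_{<t}$ and $\sigma_{\le t}$ for initial segments of the sequence of slots.

\begin{lemma}\label{lem:fresh}
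Condition on $c$, $S$, $P$, and $\pi$. For every $t$, the list $B^t$ consists of $N$ independent draws from $D$, and $B^t$, $I_t$, and $\sigma_{<t}$ are mutually independent. Given $(\sigma_{<t},B^t)$, the slot $\sigma_t$ is uniform on $[N]$.
\end{lemma}

\begin{proof}
Assume inductively that $B^{t-1}$ has distribution $D^N$ and is independent of $\sigma_{<t}$. This is true for $t=1$. Since $I_t$ and $X_t$ are fresh, $B^t$ has distribution $D^N$ for any fixed values of $\sigma_{<t}$ and $I_t$. This proves the first claim.

The pairing in Step 2 is determined by $(\sigma_{<t},B^t)$, and given these $I_t$ is uniform. Each paired slot is therefore chosen with probability $1/N$, and each unpaired slot with probability $(q_t/N)(1/q_t)=1/N$. This proves the second claim. It also shows that $B^t$ is independent of $\sigma_{\le t}$, which continues the induction.
\end{proof}

Next we show that the pool can fill the slots almost as well as $P'$ does, however the slots were chosen. It is important that the error depends on $\sum_j\theta_j$ and not on $m\max_j\theta_j$. The proof uses symmetrization with an offset, as in~\cite{LRS15}, separately at each level of value.

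\begin{lemma}\label{lem:uniform}
Let $Q$ and $B$ be independent lists of $N$ independent draws from a distribution on $\prod_j[0,\theta_j]$, and let $Z=\sup_{p\ge0}\bigl((1-\eta)U_Q(p)-U_B(p)\bigr)$. Then $M(B,k)\ge(1-\eta)M(Q,k)-Z$ for all $k\in\N_0^m$, and
\[
\E[Z]\le\frac4\eta\ln\Bigl(\frac3\eta\Bigr)\sum_j\theta_j .
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:classic}(a), because $k\cdot p+U_B(p)\ge(1-\eta)(k\cdot p+U_Q(p))-Z$ for all $p\ge0$.

For the second claim, condition on the $N$ unordered pairs $\{Q_i,B_i\}$. We regard their members as $2N$ distinct points. Independent fair coins then decide which point of each pair belongs to $Q$. For a fixed set $H$ of points let
\[
Y_H=(1-\eta)|Q\cap H|-|B\cap H|=-\tfrac\eta2|H|+\bigl(1-\tfrac\eta2\bigr)\bigl(|Q\cap H|-|B\cap H|\bigr).
\]
The last difference is a sum of at most $|H|$ independent signs. Since $\cosh y\le e^{y^2/2}$,
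\begin{equation}\label{eq:mgf}
\E\bigl[e^{\eta Y_H/2}\bigr]\le e^{-\eta^2|H|/4+\eta^2|H|/8}=e^{-\eta^2|H|/8}.
\end{equation}

For $z\ge0$ let $J_z=\{j:\theta_j>z\}$. Then $u(x,p)=\int_0^\infty\one\{x_j>p_j+z\text{ for some }j\in J_z\}\,dz$. Hence $Z\le\int_0^\infty\max_{H\in\mathcal H_z}Y_H\,dz$, where $\mathcal H_z$ consists of the sets of points of the form $\{x:x_j>y_j\text{ for some }j\in J_z\}$ with $y\in\R^{J_z}$.

Build such a set by going through $J_z$ in a fixed order and adding, for each $j$, the points with $x_j>y_j$ that have not yet been added. These are the $d_j$ remaining points with the largest $j$th coordinate, for some $d_j\ge0$. The set is therefore determined by the numbers $d_j$, and its size is their sum. It follows that
\[
\sum_{H\in\mathcal H_z}e^{-\eta^2|H|/8}\le\Bigl(\sum_{d\ge0}e^{-\eta^2d/8}\Bigr)^{|J_z|}\le\Bigl(1+\frac8{\eta^2}\Bigr)^{|J_z|}\le\Bigl(\frac3\eta\Bigr)^{2|J_z|}.
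\]
By Jensen's inequality and~\eqref{eq:mgf}, $\E[\max_{H\in\mathcal H_z}Y_H]\le(4/\eta)\ln(3/\eta)\,|J_z|$. Finally, $\int_0^\infty|J_z|\,dz=\sum_j\theta_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Let $O_t$ be the set of options that are open at the load of the plan after $\sigma_{<t}$. In a regular step the proposal $j_t$ is the option chosen by the plan, so $j_t\in O_t$. If no irregular step $s<t$ has $\tau_s\in\Gamma(j)$, the real load is at most the load of the plan on $\Gamma(j)$. By Definition~\ref{def:degree}, $j$ is then really open if $j\in O_t$.

In a regular step, \eqref{eq:residual} gives $X_{t,j_t}=X'_{t,j_t}+u(X_t)\ge X'_{t,j_t}+w_t$. In an irregular step the proposal is worth at least $w_t$. In both cases the reward in step $t$ is at least $R_t+G_t-\Lambda_t-\Lambda'_t$, where
\begin{align*}
R_t&=X'_{t,j_t}\,\one\{t\text{ regular}\},&
\Lambda_t&=X_{t,j_t}\,\one\{t\text{ regular}\}\sum_{s<t}\one\{s\text{ irregular},\ \tau_s\in\Gamma(j_t)\},\\
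G_t&=w_t\,\one\{\tau_t\in O_t\},&
\Lambda'_t&=w_t\sum_{s<t}\one\{\tau_s\in\Gamma(\tau_t)\}.
\end{align*}
Terms that involve an undefined option are zero. We bound the four quantities in turn. All conditional statements are in addition conditional on $c$, $S$, $P$, and $\pi$.

\emph{The residual reward.} By Lemma~\ref{lem:fresh}, $\E[R_t\mid\sigma_{<t},B^t]=M((B^t)',k^t)/N$. Assigning each entry of $P'$ to its own slot shows that $M(P',k^t)/N$ is at least the expected residual reward of the plan in step $t$ given $\sigma_{<t}$. The slots $\sigma_t$ are independent and uniform, and given $(c,S)$ the lists $P'$ and $(B^t)'$ satisfy the assumptions of Lemma~\ref{lem:uniform}. Together with Lemma~\ref{lem:prices} and the choice of $r$ this yields
\[
\sum_t\E[R_t]\ge(1-\eta)\,\E[\val'(\pi)]-\frac nN\cdot\frac4\eta\ln\Bigl(\frac3\eta\Bigr)\cdot\frac{2K}r\,\OPT(D)\ge(1-\eta)\,\E[\val'(\pi)]-\eta\,\OPT(D).
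\]

\emph{The surplus.} The pair $(\tau_t,w_t)$ is determined by $(B^t,I_t)$, while $O_t$ is determined by $\sigma_{<t}$. By Lemma~\ref{lem:fresh} they are independent, and the conditional expectation of $w_t\one\{\tau_t=j\}$ is $g_j/n$. Hence $\sum_t\E[G_t]=\E\bigl[\sum_jg_jo_j(\pi)\bigr]$.

\emph{Collisions between targets.} Let $s<t$. The pair $(\tau_t,w_t)$ is determined by $B^s$ and $(I_{s+1},X_{s+1},\dots,I_t,X_t)$, and $I_s$ is uniform and independent of all of these. The target assignment of $B^s$ gives options in $\Gamma(\tau_t)$ to at most $Lc$ entries. Given $(\tau_t,w_t)$, the probability that $\tau_s\in\Gamma(\tau_t)$ is therefore at most $Lc/N$. Summing over the at most $n^2/2$ pairs $s<t$,
\[
\sum_t\E[\Lambda'_t]\le\frac{Lc}{N}\cdot\frac{n^2}2\cdot\frac1n\,\E\Bigl[\sum_jg_j\Bigr]\le\eta\,\E\Bigl[\sum_jg_j\Bigr],
\]
where $Lc/N$ stands for its upper bound $2\eta/n$.

\emph{Collisions of targets with the plan.} Here more care is needed, because $\sigma_s$ is correlated with $\tau_s$ and influences all later decisions of the plan. Fix $s$ and condition on $\mathcal G=(\sigma_{\le s},B^s)$. If $\sigma_s$ is a paired slot, step $s$ is regular. If it is unpaired, then by Step 4 the index $I_s$ is uniform among the $q_s$ irregular entries. Thus, for every $j$,
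\[
\Pr[s\text{ irregular},\ \tau_s\in\Gamma(j)\mid\mathcal G]\le\mu_s,
\]
where $\mu_s=Lc/q_s$ if $\sigma_s$ is unpaired and $\mu_s=0$ otherwise. By Lemma~\ref{lem:fresh}, $\sigma_s$ is unpaired with probability $q_s/N$ given $(\sigma_{<s},B^s)$, so $\E[\mu_s]\le2\eta/n$.

The later requests, their regularity, and the options $j_t$ depend only on $\mathcal G$ and on fresh randomness. They do not depend on which proposals were granted. Given $\mathcal G$, they are therefore independent of $I_s$. The proposals in the regular steps after $s$ are among the choices of the plan, so they form a feasible allocation to $X_{s+1},\dots,X_n$. These requests are independent of $\mathcal G$, and hence
\[
\E\Bigl[\sum_{t>s}X_{t,j_t}\one\{t\text{ regular}\}\Bigm|\mathcal G\Bigr]\le\OPT(D).
\]
The total contribution of $s$ to $\sum_t\E[\Lambda_t]$ is thus at most $\E[\mu_s]\,\OPT(D)$. Summing over $s$ gives $\sum_t\E[\Lambda_t]\le2\eta\,\OPT(D)$.

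The four bounds add up to the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prices}}

For $i\in\N_0$ let $f(i)=\E[M(S,i\one)]$. The function $f$ is non-decreasing with $f(0)=0$, and it is concave by Lemma~\ref{lem:classic}(a). By Lemma~\ref{lem:subsample}, $f(r)\le2K\,\OPT(D)$. Fix $c$ for the moment.

By Lemma~\ref{lem:classic}(b), $\theta$ attains the minimum for capacities $c\one$. Using the same prices for capacities $(c-1)\one$ shows that $M(S,(c-1)\one)\le M(S,c\one)-\sum_j\theta_j$. Hence
\begin{equation}\label{eq:theta}
\E\Bigl[\sum_j\theta_j\Bigr]\le f(c)-f(c-1)\le f(r)/r,
\end{equation}
which proves the first claim.

An optimal assignment of a list $B$ with capacities $c\one$ loses at most $c\sum_j\theta_j$ when the prices are subtracted. The target assignment therefore has weight at least $M(B,c\one)-c\sum_j\theta_j$, and by~\eqref{eq:theta},
\begin{equation}\label{eq:g}
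K\,\E\Bigl[\sum_jg_j\Bigr]\ge f(c)-c\bigl(f(c)-f(c-1)\bigr).
\end{equation}

We now bound the surplus from above. Distinguishing cases by the option given to $x$ shows that $u(x)=M(S+x,c\one)-M(S,c\one)$. By Lemma~\ref{lem:classic}(c) and symmetry, $\E[u(X)]\le\E[M(S,c\one)-M(S-S_i,c\one)]$ for every $i\in[N]$. Let $p$ be the second price vector of Lemma~\ref{lem:classic}(b). Then
\[
\sum_i\bigl(M(S,c\one)-M(S-S_i,c\one)\bigr)=U_S(p)=M(S,c\one)-c\sum_jp_j .
\]
Using $p$ for capacities $(c+1)\one$ shows that $\sum_jp_j\ge M(S,(c+1)\one)-M(S,c\one)$. Hence
\begin{equation}\label{eq:u}
N\,\E[u(X)]\le f(c)-c\bigl(f(c+1)-f(c)\bigr).
\end{equation}

The right-hand sides of~\eqref{eq:u} and~\eqref{eq:g} differ by $c\Delta_c$, where $\Delta_c=2f(c)-f(c-1)-f(c+1)\ge0$. The sum of $\Delta_c$ over $c=r+1,\dots,2r$ telescopes and is at most $f(r+1)-f(r)\le f(r)/r$. The average of $c\Delta_c$ is thus at most $2f(r)/r$. Dividing by $K$,
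\[
n\,\E[u(X)]-\E\Bigl[\sum_jg_j\Bigr]\le\frac{2f(r)}{Kr}\le\frac4r\,\OPT(D)\le\eta\,\OPT(D).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:plan}}

The idea is that an algorithm with guarantee $\alpha$ has to be prepared for rare requests of high value. We use such requests to make $\mathcal A$ keep options open, and adjust their values by multiplicative weights.

Let $W$ be $n$ times the largest value in $P'$. If $W=0$, the plan that never chooses an option has both properties. Otherwise $\val'(\pi)\le W$ for every plan, and $\OPT(\hat P')\le W\le nN\,\OPT(\hat P')$. Let $\xi=\eta^2/(nN)$ and $\kappa=\xi/(8n)$.

For a probability vector $\lambda=(\lambda_0,\dots,\lambda_m)$ define a distribution $D_\lambda$ as follows. With probability $1-\kappa$ the request is \emph{ordinary} and equals $(\eta/W)P'_s$ for a uniform $s\in[N]$. For each $j\in[m]$, with probability $\kappa/m$ it is \emph{rare} and equals $\frac{m\lambda_j}{\kappa n}e_j$. Give $D_\lambda$ to $\mathcal A$ and fix its random seed. Its behavior on sequences of ordinary requests is then a plan, and for a random seed we obtain a random plan $\pi_\lambda$.

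Couple the run of $\mathcal A$ on $D_\lambda$ with a run of $\pi_\lambda$ so that they agree until the first rare request. Such a request occurs with probability at most $n\kappa$. The ordinary requests are together worth at most $\eta$, and the kind of request $t$ is independent of the past. The expected reward of $\mathcal A$ is therefore at most
\[
\frac\eta W\,\E[\val'(\pi_\lambda)]+\sum_{j\ge1}\lambda_j\,\E[o_j(\pi_\lambda)]+2n\kappa .
\]
Considering only sequences with no rare request or exactly one,
\[
\OPT(D_\lambda)\ge(1-n\kappa)\Bigl(\frac\eta W\OPT(\hat P')+\sum_{j\ge1}\lambda_j\Bigr)\ge\frac\eta W\OPT(\hat P')+\sum_{j\ge1}\lambda_j-2n\kappa .
\]
Let $\ell_0(\pi)=0$ and $\ell_j(\pi)=o_j(\pi)-\alpha$ for $j\ge1$. The guarantee of $\mathcal A$ implies that for every $\lambda$,
\begin{equation}\label{eq:oracle}
\E\Bigl[\frac\eta W\val'(\pi_\lambda)+\sum_{j\ge0}\lambda_j\ell_j(\pi_\lambda)\Bigr]\ge\frac{\alpha\eta}W\OPT(\hat P')-\frac\xi2 .
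\end{equation}

One run of $\pi_\lambda$ on uniform slots gives an unbiased estimate of $\ell(\pi_\lambda)$ in $[-1,1]^{m+1}$. Choose $\lambda^1,\dots,\lambda^T$ by the exponential weights algorithm for $m+1$ experts, using in round $i$ such an estimate for $\pi_{\lambda^i}$ as the vector of losses. On every sequence of losses in $[-1,1]^{m+1}$, the average loss of this algorithm exceeds that of any expert by at most $\sqrt{2\ln(m+1)/T}$~\cite[Theorem~2.2]{CL06}. For $T=\lceil8\xi^{-2}\ln(m+1)\rceil$ this is at most $\xi/2$.

Let $\pi=\pi_{\lambda^i}$ for a uniform $i\in[T]$ and a fresh seed. Taking expectations in the regret bound and using~\eqref{eq:oracle},
\[
\frac\eta W\,\E[\val'(\pi)]+\E[\ell_j(\pi)]\ge\frac{\alpha\eta}W\OPT(\hat P')-\xi\qquad\text{for }j=0,\dots,m.
\]
For $j=0$ this gives $\E[\val'(\pi)]\ge\alpha\,\OPT(\hat P')-\xi W/\eta\ge(\alpha-\eta)\,\OPT(\hat P')$. For $j\ge1$ it gives $\E[o_j(\pi)]\ge\alpha-\eta-\xi\ge\alpha-2\eta$. \qed

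\section{Competing with the Optimal Online Rule}\label{sec:online}

Theorem~\ref{thm:main} concerns guarantees in the worst case over distributions. With arbitrary values one cannot hope to approach $\ON(D)$ for every $D$, because the samples do not reveal whether it pays to wait for a rare request. We show that this becomes possible once competing options have comparable values.

\subsection{Values of Bounded Spread}

Say that $D$ has \emph{spread at most $\rho$}, for $\rho\ge1$, if there are numbers $v_j$ such that almost surely $X_j\le v_j$, and $X_i=0$ or $X_i\ge v_j/\rho$, for all $j$ and all $i\in\Gamma(j)$. Unweighted problems have spread $1$. So does \emph{vertex-weighted matching}, where $L=1$ and $X_j\in\{0,v_j\}$.

\begin{theorem}\label{thm:spread}
Consider an allocation problem of degree at most $L$, and let $\rho\ge1$ and $\eps\in(0,1/2)$. There is a rule with $O(Ln(\rho/\eps)^3\log(\rho/\eps))$ samples such that $\E[\ALG]\ge\ON(D)-\eps\,\OPT(D)$ for every $D$ of spread at most $\rho$.
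\end{theorem}

\begin{proof}
Use the rule of Section~\ref{sec:rule} with $\eta=1/\lceil8\rho/\eps\rceil$. Let $\pi$ be an optimal rule for $\hat P$ that never gives an option to a request with value $0$ for it.

We have $g_j\le cv_j/K$. If $j$ is ever closed in the run of the plan, the plan has used an option in $\Gamma(j)$ and earned at least $v_j/\rho$ from it. Every option lies in at most $L$ of the sets $\Gamma(j)$, so
\[
\sum_jg_j(1-o_j(\pi))\le\frac cK\,\rho L\,\val(\pi)\le2\eta\rho\,\val(\pi).
\]
By~\eqref{eq:residual}, $\E[\val'(\pi)]\ge\E[\val(\pi)]-n\,\E[u(X)]$. With Lemma~\ref{lem:prices} this gives $\E[\val'(\pi)]+\E[\sum_jg_j]\ge\E[\val(\pi)]-\eta\,\OPT(D)$. Proposition~\ref{prop:sim} now yields
\begin{equation}\label{eq:spread}
\E[\ALG]\ge(1-3\eta\rho)\,\E[\val(\pi)]-4\eta\,\OPT(D).
\end{equation}
By Lemma~\ref{lem:empirical}, $\E[\val(\pi)]\ge(1-\eta)\,\ON(D)$. Hence $\E[\ALG]\ge\ON(D)-8\eta\rho\,\OPT(D)$.
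\end{proof}

Inequality~\eqref{eq:spread} does not use the optimality of $\pi$. The reduction therefore also applies to algorithms that are designed only for unweighted or only for vertex-weighted instances.

\subsection{A $(1-\eps)$-Approximation for Vertex-Weighted Matching}

For vertex-weighted matching we can save a factor of $1/\eps$, and the most obvious rule does so. Given a list $P$ of samples, let $V_t(a)$ be the optimal expected reward from steps $t,\dots,n$ at load $a$ when requests are drawn from $\hat P$, with $V_{n+1}=0$. In step $t$ and at load $a$, the \emph{plug-in rule} sets the price $V_{t+1}(a)-V_{t+1}(a+e_j)$ for each open option $j$. It gives the request an open option that maximizes value minus price, provided that this difference is positive.

\begin{theorem}\label{thm:plugin}
Let $\eps\in(0,1/2)$. In vertex-weighted matching with arbitrary capacities, the plug-in rule with $O(n\eps^{-2}\log(1/\eps))$ samples satisfies $\E[\ALG]\ge(1-\eps)\,\ON(D)$ for every $D$.
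\end{theorem}

Let $\eta=\eps/20$, $\beta=4\eta^{-1}\ln(1/\eta)$, $K=\lceil\beta/\eta\rceil$, and $N=Kn$. The saving comes from a variant of Lemma~\ref{lem:uniform} in which high prices pay for their own estimation error.

\begin{lemma}\label{lem:uniform2}
Let $P$ and $B$ be independent lists of $N$ draws from $D$, and let
\[
Z=\sup_{0\le p\le v}\Bigl((1-\eta)U_P(p)-U_B(p)-\beta\sum_jp_j\Bigr).
\]
Then $\E[Z]\le8\eta K\,\OPT(D)$.
\end{lemma}

\begin{proof}
Condition on the unordered pairs $\{P_i,B_i\}$ and define $Y_H$ as in Lemma~\ref{lem:uniform}, with $P$ in the role of $Q$. For $z\ge0$ let $A_z(x)=\{j:x_j>z\}$ and $C_z(p)=\{j:v_j-p_j\le z<v_j\}$. For $C\subseteq[m]$ let $H_z(C)$ be the set of points $x$ with $A_z(x)\not\subseteq C$. For $0\le p\le v$,
\[
u(x,p)=\int_0^\infty\one\{x\in H_z(C_z(p))\}\,dz\qquad\text{and}\qquad\sum_jp_j=\int_0^\infty|C_z(p)|\,dz .
\]
Hence $Z\le\int_0^\infty Z_z\,dz$, where $Z_z=\max_C\bigl(Y_{H_z(C)}-\beta|C|\bigr)$.

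Let $p^0\le v$ attain the minimum in Lemma~\ref{lem:classic}(a) for all $2N$ points and capacities $K\one$. Let $C^0_z=C_z(p^0)$ and $H^0_z=H_z(C^0_z)$. Then
\begin{equation}\label{eq:cover}
\int_0^\infty\bigl(K|C^0_z|+|H^0_z|\bigr)\,dz=M(P+B,K\one).
\end{equation}

Fix $z$ and $C$. Whether a point outside $H^0_z$ belongs to $H_z(C)$ is determined by $C\cap C^0_z$. Next consider the points $x\in H^0_z$ with $A_z(x)\subseteq C$. The union of their sets $A_z(x)$ is already covered by a subset $T$ of at most $|C|$ of them. They are exactly the points of $H^0_z$ whose set is contained in $\bigcup_{y\in T}A_z(y)$. Thus $H_z(C)$ is determined by a subset of $C^0_z$ and a set $T\subseteq H^0_z$ with $|T|\le|C|$. By~\eqref{eq:mgf}, and since $e^{-\eta\beta/2}=\eta^2$,
\[
\E\bigl[e^{\eta Z_z/2}\bigr]\le2^{|C^0_z|}\sum_{T\subseteq H^0_z}\eta^{2|T|}=2^{|C^0_z|}(1+\eta^2)^{|H^0_z|}.
\]
By Jensen's inequality and $K\ge\eta^{-2}$, we obtain $\E[Z_z]\le2\eta\bigl(K|C^0_z|+|H^0_z|\bigr)$. The claim follows from~\eqref{eq:cover} and Lemma~\ref{lem:subsample} with $h=2K$ and $r=K$.
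\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plugin}]
Condition on $P$. Let $R$ be the expected reward of the rule, $V=V_1(0)=\ON(\hat P)$, and $a^t$ the load before step $t$. Let $p^t$ be the vector of prices in step $t$, where each price is capped at $v_j$ and closed options have price $v_j$. These conventions do not change any decision.

From load $a^t+e_j$ one can imitate an optimal rule for load $a^t$, except that option $j$ is never used. The price of an open option is thus at most the expected reward that this optimal rule earns from it, and the prices of the open options sum to at most $V_{t+1}(a^t)\le V$. The prices of the closed options sum to at most the reward collected so far. Hence $\E[\sum_jp^t_j]\le V+R$.

Let $\phi(p)=\E[u(X,p)]$ for $X\sim D$. By the Bellman equation, $V_t(a^t)=V_{t+1}(a^t)+U_P(p^t)/N$. By the definition of the rule, the reward in step $t$ plus $V_{t+1}(a^{t+1})$ equals $V_{t+1}(a^t)+u(X_t,p^t)$. Summing over $t$,
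\[
V-R=\sum_t\E\bigl[U_P(p^t)/N-\phi(p^t)\bigr].
\]
Averaging the definition of $Z$ over $B$ shows that $(1-\eta)U_P(p)/N\le\phi(p)+\bigl(\beta\sum_jp_j+\E[Z\mid P]\bigr)/N$ for all $0\le p\le v$. Moreover $\sum_t\E[\phi(p^t)]\le R$ and $\beta/K\le\eta$. Therefore
\[
(1-\eta)(V-R)\le\eta R+\eta(V+R)+\E[Z\mid P]/K .
\]
We rearrange, take the expectation over $P$, and apply Lemmas~\ref{lem:empirical} and~\ref{lem:uniform2} to get
\[
(1+\eta)\,\E[\ALG]\ge(1-3\eta)\,\ON(D)-8\eta\,\OPT(D).
\]

It remains to note that $\OPT(D)\le2\,\ON(D)$. Indeed, if the optimum gives option $j$ to a request, the greedy rule either earns at least $v_j$ from that request or exhausts $j$. Thus $\E[\ALG]\ge\frac{1-19\eta}{1+\eta}\ON(D)\ge(1-\eps)\,\ON(D)$.
\end{proof}

\subsection{A Nearly Matching Impossibility}

The bound of Theorem~\ref{thm:plugin} is optimal up to the logarithmic factor.

\begin{theorem}\label{thm:lower}
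Let $n\ge2$ and $0<\eps\le1/1200$. Consider matching with $2n$ options of unit capacity. For every rule with at most $n/(1200\eps)^2$ samples there is a distribution $D$ with values in $\{0,1\}$ such that $\E[\ALG]<(1-\eps)\,\ON(D)$.
\end{theorem}

\begin{proof}
Let $\gamma=600\eps\le1/2$. Group the options into $n$ pairs, and in each pair independently declare a uniformly random option to be \emph{popular}. A request chooses a pair uniformly. With probability $1/2$ it is \emph{flexible} and has value $1$ for both options of the pair. With probability $(1+\gamma)/4$ it has value $1$ only for the popular option, and with probability $(1-\gamma)/4$ only for the other one. We may assume that the rule never gives out an option of value $0$.

For each such $D$, the optimal value function is a sum over the pairs, because every request concerns a single pair. The difference $\ON(D)-\E[\ALG]$ is the sum over all steps of the expected loss of the decision taken, measured by this value function. Each of these losses is non-negative.

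Fix a step $t\le n/2$ and a pair. Consider the event that request $t$ is the first request for this pair and is flexible. Its probability is $(1-1/n)^{t-1}/(2n)\ge1/(4n)$. On this event it is optimal to keep the popular option. With $d=n-t\ge n/2$ steps remaining, keeping the other option instead loses
\[
\Bigl(1-\frac{3-\gamma}{4n}\Bigr)^d-\Bigl(1-\frac{3+\gamma}{4n}\Bigr)^d\ge\frac{d\gamma}{2n}\Bigl(1-\frac1n\Bigr)^{n-1}\ge\frac\gamma{11}.
\]
Turning the request away loses at least as much, since the expected number of later requests for the pair is below $1$.

On this event only the samples carry information about which option of the pair is popular. The Kullback--Leibler divergence between the two cases is $\frac\gamma{2n}\ln\frac{1+\gamma}{1-\gamma}\le2\gamma^2/n$ per sample, and hence at most $1/2$ in total. By Pinsker's inequality the total variation distance is at most $1/2$, so the rule errs with probability at least $1/4$. Summing over the $n$ pairs and the at least $n/3$ steps $t\le n/2$, the average loss is at least
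\[
n\cdot\frac n3\cdot\frac1{4n}\cdot\frac14\cdot\frac\gamma{11}=\frac{\gamma n}{528}>\eps n .
\]
Since $\ON(D)\le n$, some choice of the popular options has the claimed property.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:subsample} and~\ref{lem:empirical}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:subsample}]
Fix an assignment of value $M(S,r\one)$ and select $n$ entries of $S$ uniformly at random. Keep a selected entry with option $j$ if no other selected entry has an option in $\Gamma(j)$. Fewer than $Lr$ other entries have such an option, and given that our entry is selected each of them is selected with probability at most $1/h$. Every assigned entry is therefore kept with probability at least $(1/h)(1-Lr/h)\ge1/(2h)$.

The kept entries form a feasible allocation, as can be seen by adding them one at a time and applying Definition~\ref{def:degree} with $a=0$. The selected entries are $n$ independent draws from $D$, so $\OPT(D)\ge\E[M(S,r\one)]/(2h)$.
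\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:empirical}]
Let $\sigma_1,\dots,\sigma_n$ be independent uniform indices into $P$. Call $t$ a \emph{repeat} if $\sigma_t$ has occurred before, which happens with probability at most $1/K$. Let $Y_t=P_{\sigma_t}$ if $t$ is not a repeat, and let $Y_t$ be a fresh draw from $D$ otherwise. Given $\sigma$, the $Y_t$ are independent draws from $D$, so $Y$ is independent of $\sigma$.

Take the best allocation for $Y$, or the allocation of the best online rule for $D$ on $Y$, and delete the repeats. The result is feasible for $P_{\sigma_1},\dots,P_{\sigma_n}$ and retains at least a $1-1/K$ fraction of the value in expectation. In the second case it is produced by an online rule for $\hat P$, because such a rule can draw $\sigma_t$ from its conditional distribution given the request.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abd26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
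\bibitem{AM22} A.~Aouad and W.~Ma. A nonparametric framework for online stochastic matching with correlated arrivals. arXiv:2208.02229, 2022.
\bibitem{AKW14} P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.
\bibitem{BE85} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Annals of Discrete Mathematics}, 25, 1985.
\bibitem{BH11} X.~Bei and Z.~Huang. Bayesian incentive compatibility via fractional assignments. In \emph{SODA}, 2011.
\bibitem{COVZ19} Y.~Cai, A.~Oikonomou, G.~Velegkas, and M.~Zhao. An efficient $\eps$-BIC to BIC transformation and its application to black-box reduction in revenue maximization. arXiv:1911.10172, 2019.
\bibitem{Car22} C.~Caramanis, P.~D\"utting, M.~Faw, F.~Fusco, P.~Lazos, S.~Leonardi, O.~Papadigenopoulos, E.~Pountourakis, and R.~Reiffenh\"auser. Single-sample prophet inequalities via greedy-ordered selection. In \emph{SODA}, 2022.
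\bibitem{CL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{CCES} J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto. Sample-driven optimal stopping: From the secretary problem to the i.i.d.\ prophet inequality. arXiv:2011.06516, 2020.
\bibitem{CDFS} J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior. Prophet inequalities for i.i.d.\ random variables from an unknown distribution. In \emph{EC}, 2019. arXiv:1811.06114.
\bibitem{CFHOV17} J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld. Posted price mechanisms for a random stream of customers. In \emph{EC}, 2017.
\bibitem{CZ24} A.~Cristi and B.~Ziliotto. Prophet inequalities require only a constant number of samples. In \emph{STOC}, 2024.
\bibitem{Dem82} G.~Demange. Strategyproofness in the assignment market game. Working paper, \'Ecole Polytechnique, 1982.
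\bibitem{DFM26} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
\bibitem{FMV26} J.~Fakcharoenphol, P.~Manurangsi, and P.~Vajanopath. $O(1)$-competitive stochastic online metric matching in general metrics. arXiv:2611.39159, 2026.
\bibitem{FSW26} M.~Faw, S.~Singla, and Y.~Wang. Online allocation using few samples. arXiv:2609.17343, 2026.
\bibitem{FMMM09} J.~Feldman, A.~Mehta, V.~Mirrokni, and S.~Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.
\bibitem{FQWZ23} Y.~Feng, G.~Qiu, X.~Wu, and S.~Zhou. Improved competitive ratio for edge-weighted online stochastic matching. arXiv:2302.05633, 2023.
\bibitem{GSW25} R.~Ghuge, S.~Singla, and Y.~Wang. Single-sample and robust online resource allocation. In \emph{STOC}, 2025.
\bibitem{GHTZ21} C.~Guo, Z.~Huang, Z.~G. Tang, and X.~Zhang. Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. In \emph{COLT}, 2021.
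\bibitem{Har26} T.~Harada. Online metric matching with unknown i.i.d.\ arrivals. arXiv:2611.04275, 2026.
\bibitem{HKM11} J.~D. Hartline, R.~Kleinberg, and A.~Malekian. Bayesian incentive compatibility via matchings. In \emph{SODA}, 2011.
\bibitem{HK82} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Annals of Probability}, 10, 1982.
\bibitem{HSY22} Z.~Huang, X.~Shu, and S.~Yan. The power of multiple choices in online stochastic matching. In \emph{STOC}, 2022.
\bibitem{KNR22} H.~Kaplan, D.~Naori, and D.~Raz. Online weighted matching with a sample. In \emph{SODA}, 2022.
\bibitem{KMT11} C.~Karande, A.~Mehta, and P.~Tripathi. Online bipartite matching with unknown distributions. In \emph{STOC}, 2011.
\bibitem{Ker86} R.~P. Kertz. Stop rule and supremum expectations of i.i.d.\ random variables: A complete comparison by conjugate duality. \emph{Journal of Multivariate Analysis}, 19, 1986.
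\bibitem{KRTV13} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.
\bibitem{Leo83} H.~B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy}, 91, 1983.
\bibitem{LRS15} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization through offset Rademacher complexity. In \emph{COLT}, 2015.
\bibitem{MY11} M.~Mahdian and Q.~Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. In \emph{STOC}, 2011.
\bibitem{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.
\bibitem{Sha62} L.~S. Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Research Logistics Quarterly}, 9, 1962.
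\bibitem{TY26} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.
\bibitem{Yan24} S.~Yan. Edge-weighted online stochastic matching: Beating $1-1/e$. In \emph{SODA}, 2024.
\end{thebibliography}

\end{document}
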